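# A short proof of the quasi-isometric classification and rigidity of nonpolycyclic abelian-by-cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb and Mosher classified the finitely presented, nonpolycyclic, abelian-by-cyclic groups up to quasi-isometry, and proved that this class is quasi-isometrically rigid. We give short proofs of both theorems. The classification uses only the Künneth formula, one rescaling limit and one bounded monotone sequence. Rigidity then reduces directly to the rigidity of $\mathbb Z^n$.

## 1. Introduction

For an integer $n\times n$ matrix $M$ with $\det M\ne0$, let
$$\Gamma_M=\langle \mathbb Z^n,t\mid txt^{-1}=Mx\ \ (x\in\mathbb Z^n)\rangle=\Big(\bigcup_{k\ge0}M^{-k}\mathbb Z^n\Big)\rtimes\langle t\rangle .$$
The *absolute Jordan form* of $M$ is its complex Jordan form with each eigenvalue replaced by its modulus, taken up to the order of the blocks.

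**Theorem A (classification).** *Let $M,N$ be square integer matrices with $|\det M|,|\det N|>1$. Then $\Gamma_M$ and $\Gamma_N$ are quasi-isometric if and only if $M^a$ and $N^b$ have the same absolute Jordan form for some positive integers $a,b$.*

**Theorem B (rigidity).** *Let $M$ be an integer $n\times n$ matrix with $|\det M|>1$. Every finitely generated group quasi-isometric to $\Gamma_M$ has a finite-index subgroup isomorphic to $\Gamma_N$, for some integer $n\times n$ matrix $N$ with $|\det N|>1$.*

These are Theorems 1.1 and 1.2 of Farb and Mosher [FM]. Their statement of the second also allows a quotient by a finite normal subgroup, which is not needed.

### Previous proofs

The argument of [FM] has four parts, several of which have been revisited since.

1. **Quasi-isometries coarsely preserve the cosets of $\mathbb Z^n$.** In [FM] this uses coarse separation and packing theorems. Whyte gave a more conceptual proof by intersecting supports of uniformly finite homology classes; see [Mo].
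2. **Real powers of $M$ and $N$ have the same absolute Jordan form.** In [FM] this uses filling-area estimates, a shadowing lemma, time rigidity and flags of foliations. Eigenvalues of modulus one also require Pansu's differentiation theorem [P], through [BG]. Whyte [W] later reduced equivalences of the relevant coarse bundles to linear ones. This shows that the holonomy of a graph of $\mathbb Z^n$'s is an invariant up to conjugacy and finite Hausdorff distance. For Theorem A itself he refers to [FM].
3. **The powers can be taken to be integers.** This rests on Cooper's theorem [C], proved through measure linearity of bi-Lipschitz maps of Cantor sets. Nairne [N] gave another proof by analysing an auxiliary family of integer sequences.
4. **Rigidity.** This rests on the Mosher–Sageev–Whyte theorem on quasi-actions on trees [MSW].

The simplest earlier route that I know combines these improvements.

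### What is new

The contribution is the proof. It uses none of the results just listed, and replaces each part by a direct argument.

1. The cosets are located by a single class in ordinary compactly supported cohomology.
2. Rescaling gives one map $F$ of $\mathbb R^n$ that is bi-Lipschitz for all the fibre norms at once. This map is never differentiated or replaced by a linear one. The volume of $F([0,1]^n)$ determines the change of height, and the fact that $F$ preserves dimension determines the Jordan form. All eigenvalues are treated together.
3. Integrality follows because a bounded monotone sequence converges.
4. For rigidity, a supremum of ultrametrics replaces [MSW] and the subsequent Bass–Serre theory.

Several ideas are borrowed. Moving the support of a cohomology class is the idea behind Kleiner's mobility sets (see [Ma]), and is dual to Whyte's homological argument. I take the idea of rescaling from Pansu and Whyte, and that of filtering by growth rates from [FM, §6]. Looking for balls of high density goes back to [CP, C], and Nairne also follows a heaviest branch.

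We use the Švarc–Milnor lemma, the Morse lemma in trees, and basic singular cohomology [DK, H]. Theorem B also uses the quasi-isometry invariance of amenability and the following classical theorem, as does [FM].

**Rigidity of $\mathbb Z^n$** (see [BG], or [S] for a proof that avoids Gromov's polynomial growth theorem). *A finitely generated group quasi-isometric to $\mathbb R^n$ has a finite-index subgroup isomorphic to $\mathbb Z^n$.*

**Notation.** We write $p\approx p'$ when two points are a bounded distance apart. We write $A\asymp B$ when $L^{-1}B\le A\le LB$ for a constant $L$. The Euclidean norm is $|\cdot|$.

## 2. Linear algebra

For $P\in GL_n(\mathbb R)$, a real number $r>0$ and an integer $j\ge0$, define the subspace
$$V_P(r,j)=\{x\in\mathbb R^n: |P^kx|=o(r^kk^j)\text{ as }k\to+\infty\}.$$

**Lemma 1.** *Let $P,Q\in GL_n(\mathbb R)$.*

(i) *If $P$ and $Q$ have the same absolute Jordan form, there is $C\in GL_n(\mathbb R)$ with $|Q^kCx|\asymp|P^kx|$ for all $k\in\mathbb Z$ and $x\in\mathbb R^n$.*

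(ii) *The numbers $\dim V_P(r,j)$ determine the absolute Jordan form of $P$.*

*Proof.* Let $E$ act as the scalar $z/|z|$ on the generalized $z$-eigenspace of $P$ in $\mathbb C^n$, for each eigenvalue $z$. Then $E$ is real, commutes with $P$, and has bounded positive and negative powers. The matrix $E^{-1}P$ is conjugate to the absolute Jordan form $J$ of $P$ over $\mathbb C$, hence over $\mathbb R$. So $|P^kx|\asymp|J^kC_Px|$ for some $C_P\in GL_n(\mathbb R)$. This proves (i) with $C=C_Q^{-1}C_P$, and reduces (ii) to the case $P=J$.

Consider a Jordan block of size $\ell$ with eigenvalue $s>0$. If the last nonzero coordinate of $x$ in this block is the $i$-th, its iterates grow like $s^kk^{i-1}$. The block therefore contributes $\ell$, $\min(\ell,j)$ or $0$ to $\dim V_J(r,j)$, according as $s<r$, $s=r$ or $s>r$. Hence, for $j\ge1$, the difference $\dim V_J(r,j)-\dim V_J(r,j-1)$ counts the blocks with eigenvalue $r$ and size at least $j$. ∎

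## 3. The model space

Let $d=|\det M|\ge2$.

**The tree.** The vertices of $T$ are the cosets $c+M^k\mathbb Z^n$, where $k\in\mathbb Z$ and $c\in\bigcup_j M^{-j}\mathbb Z^n$. Such a vertex has *height* $h=k$. It is joined by edges of length one to its *children*, the $d$ cosets of $M^{k+1}\mathbb Z^n$ that it contains. Every vertex has one parent and any two have a common ancestor, so $T$ is a tree of valence $d+1\ge3$.

Give each interior point of an edge the height of its lower endpoint. For $v\in T$ put
$$\|x\|_v=|M^{-h(v)}x|,\qquad m(v)=d^{-h(v)}.$$
The volume defined by the Euclidean norm $\|\cdot\|_v$ is $m(v)$ times Lebesgue measure.

**The space.** Let $X=X_M=\mathbb R^n\times T$, with projection $\pi:X\to T$. Give a segment $\{x\}\times[u,v]$ the length $\operatorname{dist}(u,v)$, and a segment $[x,y]\times\{v\}$ the length $\|x-y\|_v$. Distance in $X$ is the infimum of the lengths of chains of such segments.

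Put $\Lambda=\max(\|M\|,\|M^{-1}\|)$, so that $\|\cdot\|_u\le\Lambda^{\operatorname{dist}(u,v)+1}\|\cdot\|_v$. The distance $\delta$ between $(x,u)$ and $(y,v)$ then satisfies
$$\operatorname{dist}(u,v)\le \delta\le\operatorname{dist}(u,v)+\|x-y\|_u,\qquad \|x-y\|_u\le\Lambda^{\delta+1}\delta .$$
Thus $X$ is a proper length space with the product topology, and
$$(x,u)\approx(y,v)\iff u\approx v\ \text{ and }\ \|x-y\|_u\text{ is bounded}.\tag{1}$$

The group $\Gamma_M$ acts on $\mathbb R^n$ by the affine maps $x\mapsto M^kx+c$. Hence it acts on $T$, and diagonally by isometries on $X$. It is transitive on the vertices of $T$, and the stabilizer of the vertex $o=\mathbb Z^n$ is the translation group $\mathbb Z^n$. So the action on $X$ is proper and cocompact, and $\Gamma_M$ is quasi-isometric to $X$.

**The boundary.** Let $\omega$ be the unique end of $T$ along which $m\to\infty$, and let $\Omega$ be the set of all other ends. For distinct $\xi,\eta\in\Omega$, let $\rho(\xi,\eta)$ be the maximum of $m$ on the line $(\xi,\eta)$. This defines an ultrametric.

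The closed balls of positive radius are the sets
$$B_v=\{\xi\in\Omega:v\in(\omega,\xi)\},\qquad v\text{ a vertex}.$$
The ball $B_v$ is compact and has diameter $m(v)$. It is the disjoint union of $d$ balls of diameter $m(v)/d$, which we call its children. So $\Omega$ is complete, and it carries a measure $\mu$ with $\mu(B)=\operatorname{diam}B$ for every ball $B$.

## 4. The structure of a quasi-isometry

Let $n',d',T',X',\omega',\Omega'$ be the corresponding objects for $N$. We use the symbols $\pi,h,m,\rho,\mu$ on both sides.

**Proposition 2.** *Let $f:X\to X'$ be a quasi-isometry. Then $n=n'$, and there are a quasi-isometry $\phi:T\to T'$, a map $F:\mathbb R^n\to\mathbb R^n$ with $F(0)=0$, and a number $\lambda>0$ such that:*

(a) *$\pi f(x,v)\approx\phi(v)$ for all $x,v$;*

(b) *$\|F(x)-F(y)\|_{\phi(v)}\asymp\|x-y\|_v$ for all $x,y,v$;*

(c) *$m(\phi(v))\asymp\lambda\, m(v)$ for all $v$;*

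(d) *$\phi$ induces a bijection $\psi:\Omega\to\Omega'$ with $\rho(\psi\xi,\psi\eta)\asymp\lambda\,\rho(\xi,\eta)$ for all $\xi,\eta$.*

*The implied constants, and the quasi-isometry constants of $\phi$, depend only on $M$, $N$ and the quasi-isometry constants of $f$.*

### Proof of (a) and of $n=n'$

We may assume that $f$ is continuous. To arrange this, take a locally finite partition of unity $(\chi_i)$ on $X$, with $\chi_i$ supported in the unit ball about a point $p_i$. Replace $f(p)$ by the centre of mass of the points $f(p_i)$ with weights $\chi_i(p)$, taken separately in $\mathbb R^{n'}$ and in $T'$. In either factor the centre of mass is the unique minimizer of the weighted sum of squared distances. It is continuous in the weights and lies in the convex hull of the points of positive weight. By (1), we have moved $f$ a bounded distance.

Choose a continuous coarse inverse $\bar f$ in the same way. By (1), the coordinatewise geodesic homotopies from $\bar ff$ and $f\bar f$ to the identity move points a bounded distance. Hence $\bar f$ is a proper homotopy equivalence. It induces an isomorphism $\bar f^*:H^*_c(X)\to H_c^*(X')$, where
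$$H_c^*(Y)=\varinjlim_{K\text{ compact}}H^*(Y,Y\setminus K;\mathbb Z/2).$$
Say that a class is *supported in $K$* if it comes from $H^*(Y,Y\setminus K)$.

If $D\subset\mathbb R^n$ is a point or a closed ball, then $H^*(\mathbb R^n,\mathbb R^n\setminus D)$ is one copy of $\mathbb Z/2$, in degree $n$. The Künneth formula gives isomorphisms
$$H^{i+n}\big(X,X\setminus(D\times K)\big)\cong H^i(T,T\setminus K),$$
compatible with enlarging $D$ and $K$. We may therefore identify $H_c^{i+n}(X)$ with $H_c^i(T)$. Under this identification, *a class is supported in $D\times K$ if and only if it is supported in $K$, whatever $D$ is.*

The tree $T$ and the components of $T\setminus K$ are contractible. So $H^i(T,T\setminus K)$ vanishes for $i\neq1$, and for $i=1$ it consists of the locally constant functions $T\setminus K\to\mathbb Z/2$ modulo constants. Thus $H_c^1(T)$ consists of the locally constant functions on the space of ends, modulo constants. In particular $H^*_c(X)$ is nonzero exactly in degree $n+1$, which gives $n=n'$.

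We claim that *a nonzero class in $H^1_c(T')$ cannot be supported in each of two closed balls $K_1,K_2$ that are more than distance $1$ apart.* Indeed, some vertex $z$ outside the two balls separates them. Let $T_i$ be the complement of the component of $T'\setminus\{z\}$ containing $K_i$. It is connected and misses $K_i$. So a class supported in both balls is constant on the ends of $T_1$, and also on the ends of $T_2$. These two sets cover all ends, and they overlap because $z$ has a third branch. The class is therefore zero.

Now fix $v\in T$. Since $v$ separates the ends of $T$, some nonzero class $\alpha\in H^1_c(T)$ is supported in $\{v\}$. As a class on $X$, it is supported in $\{p\}$ for *every* point $p$ of the fibre $\pi^{-1}(v)$. Hence $\bar f^*\alpha$ is supported in $\bar f^{-1}(p)$, which lies within a bounded distance of $f(p)$.

Thus the one nonzero class $\bar f^*\alpha\in H^1_c(T')$ is supported in a ball of bounded radius about $\pi f(p)$, for every $p\in\pi^{-1}(v)$. By the claim, $\pi f(\pi^{-1}(v))$ has bounded diameter. This is (a), with $\phi(v)=\pi f(0,v)$.

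In the same way $\bar f$ gives a map $\bar\phi$. The maps $\phi$ and $\bar\phi$ are coarsely Lipschitz and coarsely inverse to each other, so they are quasi-isometries.

### Proof of (b)

Let $f_v(x)$ be the first coordinate of $f(x,v)$, so that $f(x,v)\approx(f_v(x),\phi(v))$. By (1), $\|f_v(x)-f_v(y)\|_{\phi(v)}$ is bounded when $\|x-y\|_v\le1$. Subdividing segments gives the upper bound in
$$L^{-1}\|x-y\|_v-L\le\|f_v(x)-f_v(y)\|_{\phi(v)}\le L\|x-y\|_v+L,\tag{2}$$
with $L$ independent of $v$. The lower bound follows from the upper bound for $\bar f_{\phi(v)}$, because $\bar\phi\phi(v)\approx v$ and $\|\bar f_{\phi(v)}f_v(x)-x\|_v$ is bounded.

Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers, and put
$$F(x)=\lim_{k\to\mathcal U}\frac{f_o(kx)}k .$$
The sequence is bounded by (2), so the limit exists, and $F(0)=0$.

For fixed $v$, the points $(x,v)$ and $(x,o)$ are at distance $\operatorname{dist}(v,o)$ for all $x$. By (1), $f_v-f_o$ is therefore a bounded function on $\mathbb R^n$. Its bound depends on $v$, but it disappears in the limit:
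$$F(x)=\lim_{k\to\mathcal U} \frac{f_v(kx)}{k}\qquad\text{for every }v\in T.$$
Apply (2) to $kx$ and $ky$, divide by $k$, and pass to the limit. This gives (b), with the same constant $L$.

### Proof of (c)

An $L$-bi-Lipschitz embedding between $n$-dimensional Euclidean spaces changes volumes by a factor of at most $L^n$. Applying this to the unit cube, (b) gives
$$L^{-n}m(v)\le m(\phi(v))\operatorname{Leb}\big(F([0,1]^n)\big)\le L^nm(v).$$
Take $\lambda=1/\operatorname{Leb}(F([0,1]^n))$.

### Proof of (d)

By the Morse lemma, $\phi$ induces a bijection $\psi$ on ends. It carries each line $(\xi,\eta)$ to within bounded Hausdorff distance of the line $(\psi\xi,\psi\eta)$. By (c), $\psi(\omega)=\omega'$. Taking the maximum in (c) over $v\in(\xi,\eta)$ gives (d). ∎

## 5. Proof of Theorem A

**Lemma 3 (Cooper's theorem).** *If there is a bi-Lipschitz bijection $\psi:\Omega\to\Omega'$, then $d^a=(d')^b$ for some positive integers $a,b$.*

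*Proof.* Let $L$ be the bi-Lipschitz constant, and let $B\subset\Omega$ be a ball of diameter $r$. Choose $j\in\mathbb Z$ with $r/(Ld')<(d')^{j}\le r/L$. A point of $\psi(B)$ and a point of its complement are more than $r/L$ apart. So $\psi(B)$ is a disjoint union of balls of diameter $(d')^{j}$. It also lies in a ball of diameter at most $Lr$. Hence
$$\mu(\psi B)=s\,(d')^{j}\le Lr\quad\text{for an integer }s\text{ with }1\le s\le L^2d'.$$
In particular, as $B$ varies, $\log_{d'}\mu(\psi B)$ takes only finitely many values modulo $1$.

Start with a ball $B_0$ of diameter $1$, and let $B_{k+1}$ be a child of $B_k$ whose image has the largest measure. The positive sequence $w_k=d^k\mu(\psi B_k)$ is nondecreasing and at most $L$, so it converges. Therefore
$$k\log_{d'}d=\log_{d'}w_k-\log_{d'}\mu(\psi B_k)$$
has only finitely many limit points modulo $1$. The multiples of an irrational number are dense modulo $1$, so $\log_{d'}d$ is rational. ∎

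**Necessity.** Suppose that $\Gamma_M$ and $\Gamma_N$ are quasi-isometric. Proposition 2 and Lemma 3 give $n=n'$ and $d^a=(d')^b$. Put $P=M^a$ and $Q=N^b$.

If $h(v)=-ak$, then $m(v)=(d')^{bk}$, so (c) gives $h(\phi(v))=-bk+O(1)$, uniformly in $k$. Now (b), with $y=0$, reads
$$|Q^kF(x)|\asymp|P^kx|\qquad(k\in\mathbb Z,\ x\in\mathbb R^n).$$
So $F$ maps $V_P(r,j)$ into $V_Q(r,j)$. A bi-Lipschitz embedding preserves Hausdorff dimension, so $\dim V_P(r,j)\le\dim V_Q(r,j)$. Exchanging $(M,a)$ with $(N,b)$ gives the reverse inequality. By Lemma 1(ii), $P$ and $Q$ have the same absolute Jordan form.

**Sufficiency.** Suppose that $P=M^a$ and $Q=N^b$ have the same absolute Jordan form. Then $|\det P|=|\det Q|$, so their trees can be identified by an isomorphism that preserves heights. With $C$ as in Lemma 1(i), the map $(x,v)\mapsto(Cx,v)$ is a bi-Lipschitz bijection $X_P\to X_Q$. Finally, $\Gamma_P\cong\langle\mathbb Z^n,t^a\rangle$ has index $a$ in $\Gamma_M$, and likewise $\Gamma_Q$ has index $b$ in $\Gamma_N$. ∎

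## 6. Proof of Theorem B

Let $G$ be finitely generated, and let $\theta:G\to X$ be a quasi-isometry with coarse inverse $\bar\theta$. The group $G$ is amenable because $\Gamma_M$ is solvable. Implied constants below are independent of the variable elements $g,g'\in G$.

### Step 1. An action by similarities

The maps $p\mapsto\theta(g\bar\theta(p))$ are quasi-isometries of $X$ with uniform constants. Apply Proposition 2 to each of them, obtaining $\phi_g$ and $\lambda(g)$. By (a), $\phi_g\phi_{g'}\approx\phi_{gg'}$ and $\phi_1\approx\mathrm{id}$. So the boundary maps define an action of $G$ on $\Omega$. By (c), $\lambda(gg')\asymp\lambda(g)\lambda(g')$.

Using a left-invariant mean on $G$, define
$$\tau(g)=\operatorname*{mean}_{y\in G}\ \log\frac{\lambda(gy)}{\lambda(y)} .$$
This is a homomorphism by invariance of the mean, and $\tau-\log\lambda$ is bounded. Replacing $\lambda$ by $e^\tau$, we may assume that $\lambda$ is a homomorphism. Put
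$$\sigma(\xi,\eta)=\sup_{g\in G}\ \lambda(g)^{-1}\rho(g\xi,g\eta).$$
By (d), $\sigma\asymp\rho$. As a supremum of ultrametrics, $\sigma$ is an ultrametric, and by construction
$$\sigma(g\xi,g\eta)=\lambda(g)\,\sigma(\xi,\eta).$$

### Step 2. Reading position in $T$ from the action

Let $u=\pi\theta:G\to T$, a coarsely surjective map. For any fixed $v\in T$ we have $u(g)\approx\phi_g(u(1))\approx\phi_g(v)$. So $m(u(g))\asymp\lambda(g)$, and some $t\in G$ has $\lambda(t)<1$. This element contracts the complete space $(\Omega,\sigma)$, so it fixes a point $\xi$. Taking $v$ on the line $(\omega,\xi)$, we obtain
$$m(u(g))\asymp\lambda(g),\qquad u(g)\text{ is within bounded distance of the line }(\omega,g\xi).\tag{3}$$

Call a set $S\subset G$ *horizontal* if $u(S)$ is bounded. Then
$$S\text{ is horizontal}\iff|\log\lambda(g)|\text{ and }\sigma(g\xi,\xi)\text{ are bounded on }S.\tag{4}$$
Indeed, suppose $u(S)$ is bounded. By (3), $|\log\lambda|$ is bounded on $S$, and each line $(\omega,g\xi)$ with $g\in S$ meets a fixed finite set of vertices. So $S\xi$ is bounded. Conversely, if $S\xi$ is bounded, all these lines pass through one vertex. Their points of bounded height then form a bounded set, so (3) shows that $u(S)$ is bounded when $|\log\lambda|$ is.

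### Step 3. The stabilizer of a ball is virtually $\mathbb Z^n$

Let $B$ be the closed $\sigma$-ball of radius $1$ about $\xi$. It has finite positive diameter, and each of its points is a centre. So its stabilizer is
$$H=\{g\in G:\lambda(g)=1,\ \sigma(g\xi,\xi)\le1\},$$
which is horizontal by (4).

We claim that *every horizontal set $S$ lies in finitely many cosets $Hg$.* Note that $\sigma(g^{-1}\xi,\xi)=\lambda(g)^{-1}\sigma(g\xi,\xi)$. By (4), the balls $g^{-1}B$ for $g\in S$ therefore lie in one compact set, and have radii at least some $\varepsilon>0$. The closed $\varepsilon$-balls partition $\Omega$ into open sets. Only finitely many of them meet this compact set, and each $g^{-1}B$ is a union of some of those. So there are only finitely many sets $g^{-1}B$, which proves the claim.

Apply the claim to $S=\bar\theta(\pi^{-1}(o))$. It shows that $\theta(H)$ is at finite Hausdorff distance from the fibre $\pi^{-1}(o)$. Let $\beta:H\to\mathbb R^n$ be the first coordinate of $\theta$. By (1), $\beta$ is coarsely surjective, and $|\beta(g)-\beta(g')|$ is bounded exactly when $\operatorname{dist}_G(g,g')$ is.

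Subdivide the segment from $\beta(g)$ to $\beta(g')$ into steps of length at most $1$, and approximate the division points by points of $\beta(H)$. This writes $g^{-1}g'$ as a product of at most $|\beta(g)-\beta(g')|+1$ elements of a fixed finite subset of $H$. So $H$ is finitely generated, and $\beta$ is a quasi-isometry for its word metric. By the rigidity of $\mathbb Z^n$, the group $H$ has a normal subgroup $Z\cong\mathbb Z^n$ of some finite index $s$.

### Step 4. The subgroup $\Gamma_N$

Since $t$ fixes $\xi$, for all $g\in G$ and $k\in\mathbb Z$ we have
$$\sigma(t^kgt^{-k}\xi,\xi)=\lambda(t)^k\sigma(g\xi,\xi).\tag{5}$$
Hence $tHt^{-1}\subset H$, and $\ker\lambda$ is the increasing union $\bigcup_{k\ge0}t^{-k}Ht^k$.

Also by (5), every value of $\lambda$ in $[\lambda(t),1]$ is attained on the horizontal set
$$\{g:\lambda(t)\le\lambda(g)\le1,\ \sigma(g\xi,\xi)\le1\}.$$
By the claim in Step 3, there are finitely many such values. So $\ker\lambda\rtimes\langle t\rangle$ has finite index in $G$.

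Let $A$ be the subgroup generated by the $s$-th powers of the elements of $H$. Then $sZ\subset A\subset Z$, so $A\cong\mathbb Z^n$ has finite index in $H$. Moreover $tAt^{-1}\subset A$. Conjugation by $t$ thus acts on $A$ by an integer matrix $N$ with $\det N\ne0$, and
$$\langle A,t\rangle=A_\infty\rtimes\langle t\rangle\cong\Gamma_N,\qquad\text{where } A_\infty=\bigcup_{k\ge0}t^{-k}At^k .$$
Any finite subset of $\ker\lambda$ lies in a single $t^{-k}Ht^k$, so $[\ker\lambda:A_\infty]\le[H:A]$. Hence $\langle A,t\rangle$ has finite index in $G$.

Finally, suppose that $|\det N|=1$. Then $A=t^kAt^{-k}$ for all $k$, so $A$ fixes $\xi$ by (5). The orbit $G\xi$ is then finite. By (3), $T$ lies within bounded distance of finitely many lines, which is false. So $|\det N|>1$. ∎
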